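# A short proof of the Cohen–Zudilin irrationality measures for Chowla–Selberg gamma quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Zudilin proved irrationality measures for twenty Chowla–Selberg gamma quotients, among them $\mu\big((\Gamma(1/3)/\Gamma(2/3))^3\big)<5.548$. We give a short proof of all twenty bounds, with the same constants. A single first-order differential equation supplies the linear forms, their size and their denominators. The cancellation of primes on which the constants depend follows from the Frobenius congruence. One formula identifies all twenty numbers.

## 1. Introduction

Let $-d$ be a negative fundamental discriminant. Let $\chi$, $h$ and $w$ be the quadratic character, the class number and the number of roots of unity of $\mathbb Q(\sqrt{-d})$. Put
$$\operatorname{CS}(-d)=\Big(\prod_{k=1}^{d}\Gamma(k/d)^{\chi(k)}\Big)^{w/(2h)}.$$

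The irrationality measure $\mu(L)$ of a real irrational $L$ is the supremum of the $\mu$ for which $|L-a/b|<b^{-\mu}$ has infinitely many solutions in integers $a$ and $b>0$. It is unchanged by invertible Möbius transformations with rational coefficients.

**Theorem 1** (Cohen–Zudilin [1, Theorem 6.2]). *Each of the following twenty numbers $L$ is irrational and satisfies the stated bound.*

| $L$ | $\mu(L)<$ | $L$ | $\mu(L)<$ | $L$ | $\mu(L)<$ |
|---|---|---|---|---|---|
| $\operatorname{CS}(-3)$ | 5.548 | $12^{1/4}\operatorname{CS}(-4)$ | 25.733 | $5^{1/6}\operatorname{CS}(-3)$ | 7.272 |
| $\operatorname{CS}(-7)$ | 5.282 | $5^{-1/4}\operatorname{CS}(-4)$ | 3.453 | $3^{1/2}7^{-1/6}\operatorname{CS}(-3)$ | 3.606 |
| $\operatorname{CS}(-19)$ | 14.294 | $6^{1/2}\operatorname{CS}(-8)$ | 4.254 | $\operatorname{CS}(-15)$ | 15.377 |
| $\operatorname{CS}(-43)$ | 3.646 | $\operatorname{CS}(-40)$ | 12.607 | $\operatorname{CS}(-51)$ | 2598.6 |
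| $\operatorname{CS}(-67)$ | 3.003 | $\operatorname{CS}(-52)$ | 6.207 | $\operatorname{CS}(-123)$ | 4.027 |
| $\operatorname{CS}(-163)$ | 2.478 | $2^{1/2}\operatorname{CS}(-88)$ | 3.700 | $\operatorname{CS}(-267)$ | 2.870 |
| | | $\operatorname{CS}(-148)$ | 2.963 | | |
| | | $\operatorname{CS}(-232)$ | 2.652 | | |

### Previous work

To my knowledge these are the best known bounds for these numbers, and [1] contains the only proof. Zudilin [2] treats related linear independence measures. The recent theorem $\mu(\omega)=2$ for real periods of CM elliptic curves over $\mathbb Q$ [3] does not cover $\operatorname{CS}(-d)$, which is an algebraic multiple of $\omega^2/\pi$. For the individual values $\Gamma(1/3)$ and $\Gamma(1/4)$, the bounds in [4] exceed $10^{26}$.

The proof in [1] studies a family of continued fractions. It has three main parts.

- Their limits are expressed hypergeometrically through contiguity relations. The limits are then computed one CM point at a time, from values of modular forms and their derivatives.
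- Their convergents are written as double hypergeometric sums, which were found experimentally and can be verified by induction.
- The denominators of these sums are bounded using partial fractions and a case analysis of the valuations of products of binomial coefficients.

### What is new

The bounds are those of [1], and so are the underlying recurrence and the choice of CM points. The new contribution is the proof.

1. The small linear forms are the Laurent coefficients of one algebraic function. Cauchy's inequality replaces the continued fractions, their asymptotics and the contiguity relations.
2. An integrating factor gives the single convolution (5). It replaces the double sums and their partial fractions [1, Theorems 7.1 and 7.3].
3. The cancellation of primes follows from the factorization (6), because a $p$-th power is a series in $t^p$ modulo $p$. This replaces the case analysis of [1, Lemma 7.4].
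4. The single identity (12) identifies all twenty numbers, including their algebraic factors.

The use of generating functions to find denominators is familiar from the Legendre-polynomial approximations to $\log 2$. Item 3 is in the spirit of Schur's congruence for Legendre polynomials. Item 4 uses Ramanujan-type series, which also appear in [2].

No result of [1] is used. Section 2 contains the whole Diophantine argument. Beyond elementary facts it needs only Pfaff's transformation and the prime number theorem in arithmetic progressions. Section 3 uses classical formulas of complex multiplication, which are stated there.

## 2. The Diophantine argument

Let $(D,\kappa)$ be one of $(6,1728)$, $(4,256)$, $(3,108)$. Put
$$s=\frac1D,\qquad M=D-\frac\pi2\cot\frac\pi D,\qquad F(X)={}_2F_1\Big(\frac s2,\frac{1-s}2;1;X\Big).$$
The Taylor coefficients of $F$ lie in $(0,1]$ and $F(0)=1$. Hence $F(X)>0$ for $-\frac12<X<\frac12$.

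We prove the following counterpart of [1, Theorem 7.8].

**Theorem 2.** *Suppose that $\kappa J\in\mathbb Z$, that $|J|>2$, and that*
$$\rho:=\log\big(\sqrt{|J|}+\sqrt{|1-J|}\big)>M.$$
*Then $(F'/F)(1/J)$ is irrational, and its irrationality measure is at most $2\rho/(\rho-M)$.*

Put
$$X=1/J,\qquad x=2\sqrt{1-J},\qquad Q(t)=1-xt+t^2.$$
The number $x$ is real or purely imaginary, and $|x|>2$. The roots $\sqrt{1-J}\pm\sqrt{-J}$ of $Q$ have absolute values $e^{\rho}$ and $e^{-\rho}$.

The proof rests on the operator
$$\mathcal LW=Q\,\frac{dW}{dt}+(1-s)(t-t^{-1})\,W.$$
The coefficient of $t^n$ in $\mathcal L\big(\sum v_kt^k\big)$ is the left side of the recurrence
$$(n+s)v_{n+1}-xn\,v_n+(n-s)v_{n-1}=0.\tag{1}$$
By a *solution* we mean a sequence $(v_n)_{n\ge0}$ that satisfies (1) for all $n\ge1$. Any two consecutive terms determine a solution.

### 2.1. A small solution

Near the unit circle, the binomial series defines
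$$\phi(t)=\Big(1-\frac{t+t^{-1}}x\Big)^{s-1}=\sum_{n\in\mathbb Z}c_nt^n.$$
(The $c_n$ are essentially the classical Laplace coefficients.) Logarithmic differentiation gives $\mathcal L\phi=0$, so $(c_n)_{n\ge0}$ is a solution.

The base of this power is $-Q(t)/(xt)$, which has no zero in the annulus $e^{-\rho}<|t|<e^\rho$. So $\phi$ extends holomorphically to this annulus, and Cauchy's inequality gives
$$|c_n|\le e^{-\rho n+o(n)}\qquad(n\to\infty).\tag{2}$$

The binomial expansion gives $c_n=\sum_{k\ge0}\frac{(1-s)_{2k+n}}{k!\,(k+n)!}x^{-2k-n}$ for $n\ge0$, and $4/x^2=X/(X-1)$. Pfaff's transformation
$${}_2F_1\big(a,b;c;\tfrac X{X-1}\big)=(1-X)^a\,{}_2F_1(a,c-b;c;X)$$
therefore yields
$$c_0={}_2F_1\big(\tfrac{1-s}2,1-\tfrac s2;1;\tfrac X{X-1}\big)=(1-X)^{(1-s)/2}F(X),$$
$$xc_1=(1-s)\,{}_2F_1\big(\tfrac{3-s}2,1-\tfrac s2;2;\tfrac X{X-1}\big)=4D(1-X)^{(3-s)/2}F'(X).$$
In particular $c_0\ne0$. It suffices to prove the conclusion of Theorem 2 for
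$$\xi:=\frac{xc_1}{c_0}=4D(1-X)\frac{F'(X)}{F(X)}.$$

### 2.2. Growth and denominators

For each prime $p$, fix an extension of $|\cdot|_p$ to $\overline{\mathbb Q}$, with $|p|_p=1/p$. Call $z$ *$p$-integral* if $|z|_p\le1$.

Since $\kappa J\in\mathbb Z$, the number $(Dx)^2=4D^2(1-J)$ lies in $\frac1{12}\mathbb Z$, $\frac14\mathbb Z$ or $\frac13\mathbb Z$ for $D=6$, $4$ or $3$ respectively. Hence
$$|x|_p\le1\ \text{ if }p\nmid D,\qquad |Dx|_p\le p^{1/(p-1)}\ \text{ if }p\mid D.\tag{3}$$

Every prime not dividing $D$ is congruent to $\pm1$ modulo $D$. Let $\mathcal P_n$ be the set of primes $p$ such that either

- $p\equiv1\pmod D$ and $p<Dn$, or
- $p\equiv-1\pmod D$ and $|n/p-l|<s$ for some integer $l\ge1$.

**Lemma 3.** *Let $(v_n)$ be a solution such that $v_0$ and $v_1$ are algebraic integers. Then, for $n\ge3$:*

(a) $|v_n|\le e^{\rho n+o(n)}$;

(b) $|v_n|_p\le Dn$ *for every prime $p$;*

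(c) *if $p>\sqrt{Dn}$, then $|v_n|_p\le p$, and $|v_n|_p\le1$ unless $p\in\mathcal P_n$.*

*Proof.* Put $W=\sum_{n\ge1}v_nt^n$. By (1), only two terms survive in $\mathcal LW$:
$$D\,\mathcal LW=R(t),\qquad R(t):=v_1-(D-1)v_0t.\tag{4}$$

Substitute $W=tQ^{s-1}Y$. Since $tQ'-t^2+1=Q$, we find $\mathcal LW=Q^s(tY'+sY)$. So (4) becomes $DtY'+Y=RQ^{-s}$. Writing
$$Q^{s-1}=\sum_{i\ge0}a_it^i,\qquad RQ^{-s}=\sum_{k\ge0}b_kt^k,$$
we obtain
$$v_n=\sum_{i+k=n-1}\frac{a_ib_k}{Dk+1}.\tag{5}$$
Both series converge for $|t|<e^{-\rho}$, and (a) follows.

*Primes not dividing $D$.* Here $s$ and $x$ are $p$-integral. By the binomial series, so are all $a_i$ and $b_k$. The denominators in (5) are less than $Dn$. This gives (b), and also $|v_n|_p\le p$ when $p>\sqrt{Dn}$.

Suppose that $p>\sqrt{Dn}$ and $|v_n|_p>1$. Then some term of (5) has $p\mid Dk+1$ and $a_i\not\equiv0\pmod p$, where congruences are taken in the ring of $p$-integral numbers. In particular $p<Dn$, so $p\in\mathcal P_n$ if $p\equiv1\pmod D$.

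Otherwise write $p=Dm-1$. Then $ps=m-s$, so
$$Q^{s-1}=Q^{m-1}\,(Q^{-s})^p.\tag{6}$$
The first factor is a polynomial of degree $2m-2$. Modulo $p$, the second is a power series in $t^p$. Thus $a_i\not\equiv0$ forces
$$i=pi_1+i_0,\qquad i_1\ge0,\quad 0\le i_0\le2m-2.$$
Also $p$ divides $D(k+m)=(Dk+1)+p$, so $k+m$ is a positive multiple of $p$. Therefore
$$n=i+k+1=lp+(i_0-m+1)$$
for some $l\ge1$. Since $|i_0-m+1|\le m-1<ps$, we get $p\in\mathcal P_n$.

*Primes dividing $D$.* Here $p\le3\le\sqrt{Dn}$, so only (b) is at issue. Use the variable $u=t/(1+t^2)$, for which $\mathbb Z[[u]]=\mathbb Z[[t]]$. We have $Q=t(u^{-1}-x)$ and $du/dt=u^2(1-t^2)/t^2$. So (4) becomes
$$D(u-xu^2)\frac{dW}{du}-(D-1)W=\frac{tR(t)}{1-t^2}=:\sum_{k\ge0}g_ku^{k+1},$$
where the $g_k$ are algebraic integers. With $W=\sum_{k\ge0}w_ku^{k+1}$ and $w_{-1}=0$, this says
$$(Dk+1)\,w_k=Dx\,k\,w_{k-1}+g_k.$$

Each $Dk+1$ is a $p$-adic unit. By iteration, $w_k$ is a $p$-integral linear combination of the numbers $\binom ki\,i!\,(Dx)^i$ with $0\le i\le k$. Moreover $v_n$ is a $\mathbb Z$-linear combination of $w_0,\dots,w_{n-1}$.

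For $i<n$, let $\sigma$ be the sum of the base-$p$ digits of $i$. Then $\sigma\le(p-1)(1+\log_pn)$. Legendre's formula $|i!|_p=p^{-(i-\sigma)/(p-1)}$ and (3) give
$$|i!\,(Dx)^i|_p\le p^{\sigma/(p-1)}\le pn\le Dn.$$
This proves (b). ∎

### 2.3. Proof of Theorem 2

Let $(A_n)$ and $(B_n)$ be the solutions with
$$(A_0,A_1)=(\kappa x,0),\qquad (B_0,B_1)=(0,\kappa).$$
These initial values are algebraic integers. Comparing the terms with $n=0,1$ shows that
$$A_n+\xi B_n=\frac{\kappa x}{c_0}\,c_n.\tag{7}$$

Since $x^2\in\mathbb Q$, induction in (1) shows that $A_n$ and $B_n$ lie in $x\mathbb Q$ for even $n$ and in $\mathbb Q$ for odd $n$. For odd $n\ge3$, let $\Delta_n$ be their least common denominator. Lemma 3 gives
$$\Delta_n\le(Dn)^{\sqrt{Dn}}\prod_{p\in\mathcal P_n}p.$$

The primes $p\equiv-1\pmod D$ in $\mathcal P_n$ are those in the intervals $\big(\frac n{l+s},\frac n{l-s}\big)$ with $l\ge1$. Each of the classes $\pm1$ modulo $D$ has density $\frac12$ among the primes. So the prime number theorem in progressions gives
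$$\lim_{n\to\infty}\frac1n\sum_{p\in\mathcal P_n}\log p=\frac D2+\frac12\sum_{l\ge1}\Big(\frac1{l-s}-\frac1{l+s}\Big)=\frac D2+\frac{D-\pi\cot\pi s}2=M.$$
Passing to the limit termwise is legitimate, because the intervals with $l>l_0$ lie below $n/l_0$ and together contribute $O(1/l_0)$.

Combining this with (2), (7) and Lemma 3(a), we get, for odd $n$,
$$\Delta_n|A_n+\xi B_n|\le e^{-(\rho-M)n+o(n)},\qquad \Delta_n|B_n|\le e^{(\rho+M)n+o(n)}.\tag{8}$$

Fix $\delta$ with $0<\delta<\rho-M$. Let $a$ and $b$ be integers with $b>0$ large, and let $n_0$ be the least odd integer with $e^{\delta n_0}\ge2b$.

The solution $bA_n+aB_n$ is nonzero at $n=0$. If it vanished at both $n_0$ and $n_0+2$, then by (1) it would vanish at $n_0+1$, and hence identically. So we can choose $n\in\{n_0,n_0+2\}$ at which it is nonzero. By (8),
$$1\le\Delta_n|bA_n+aB_n|\le b\Delta_n|A_n+\xi B_n|+b\Delta_n|B_n|\,\Big|\xi-\frac ab\Big|\le\frac12+b^{\,1+(\rho+M)/\delta+o(1)}\Big|\xi-\frac ab\Big|.$$

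This holds for all large $b$, uniformly in $a$, whether or not $a/b$ is in lowest terms. Hence $\xi$ is irrational and $\mu(\xi)\le1+(\rho+M)/\delta$. Letting $\delta\to\rho-M$ completes the proof. ∎

## 3. The twenty numbers

Put $N=12/D-1$, so that $N=1,2,3$ for $D=6,4,3$. Each row of the table below specifies an imaginary quadratic order of discriminant $-df^2$, where $f$ is $1$ or a prime. By the standard lists of class numbers, this order has class number $1$ when $N=1$ and class number $2$ when $N=2,3$.

The columns $J$ and $r$ are classical data, recalled in §3.1. The last two columns are explained in §§3.2–3.3.

| $D$ | $d$ | $f$ | $J$ | $1-J$ | $r$ | $\gamma$ | $\frac{2\rho}{\rho-M}<$ |
|---|---|---|---|---|---|---|---|
| 6 | 3 | 3 | $-40^3/9$ | $(253/3)^2$ | $\frac{31}{506}$ | $\frac{759}{20}$ | 5.5479 |
| 6 | 7 | 2 | $(85/4)^3$ | $-21(171/8)^2$ | $\frac8{133}$ | $\frac{3591}{85}$ | 5.2819996 |
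| 6 | 19 | 1 | $-8^3$ | $57\cdot3^2$ | $\frac{25}{342}$ | $\frac{171}4$ | 14.2937 |
| 6 | 43 | 1 | $-80^3$ | $129\cdot63^2$ | $\frac{263}{5418}$ | $\frac{8127}{40}$ | 3.6451 |
| 6 | 67 | 1 | $-440^3$ | $201\cdot651^2$ | $\frac{10177}{261702}$ | $\frac{130851}{220}$ | 3.0023 |
| 6 | 163 | 1 | $-53360^3$ | $489\cdot557403^2$ | $\frac{13591409}{545140134}$ | $\frac{272570067}{26680}$ | 2.4773 |
| 4 | 4 | 3 | $-48$ | $7^2$ | $\frac3{28}$ | $28\cdot12^{1/4}$ | 25.7329 |
| 4 | 4 | 5 | $-5\cdot72^2$ | $161^2$ | $\frac{41}{644}$ | $\frac{644}3\cdot5^{-1/4}$ | 3.4523 |
| 4 | 8 | 3 | $7^4$ | $-6\cdot20^2$ | $\frac3{40}$ | $\frac{320}7\cdot6^{1/2}$ | 4.2538 |
| 4 | 40 | 1 | $3^4$ | $-5\cdot4^2$ | $\frac1{10}$ | $\frac{320}3$ | 12.6064 |
| 4 | 52 | 1 | $-18^2$ | $13\cdot5^2$ | $\frac{23}{260}$ | $\frac{520}3$ | 6.2062 |
| 4 | 88 | 1 | $99^2$ | $-2\cdot70^2$ | $\frac{19}{280}$ | $\frac{1120}3\cdot2^{1/2}$ | 3.6994 |
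| 4 | 148 | 1 | $-882^2$ | $37\cdot145^2$ | $\frac{1123}{21460}$ | $\frac{42920}{21}$ | 2.9628 |
| 4 | 232 | 1 | $99^4$ | $-29\cdot1820^2$ | $\frac{1103}{26390}$ | $\frac{844480}{99}$ | 2.6518 |
| 3 | 3 | 5 | $-16\cdot5$ | $9^2$ | $\frac19$ | $81\cdot5^{1/6}$ | 7.2712 |
| 3 | 3 | 7 | $-16\cdot3^3\cdot7$ | $55^2$ | $\frac{13}{165}$ | $165\cdot3^{1/2}7^{-1/6}$ | 3.6056 |
| 3 | 15 | 2 | $5^3/4$ | $-(11/2)^2$ | $\frac4{33}$ | $99$ | 15.3763 |
| 3 | 51 | 1 | $-16$ | $17$ | $\frac7{51}$ | $153$ | 2598.53 |
| 3 | 123 | 1 | $-16\cdot2^6$ | $41\cdot5^2$ | $\frac{53}{615}$ | $\frac{1845}2$ | 4.0263 |
| 3 | 267 | 1 | $-16\cdot5^6$ | $89\cdot53^2$ | $\frac{827}{14151}$ | $\frac{42453}5$ | 2.8695 |

For a given row, let $\epsilon=0$ if $J>0$ and $\epsilon=1$ if $J<0$. Put
$$X=\frac1J,\qquad y=\frac{f\sqrt d}{2N},\qquad \tau=\frac\epsilon2+y\sqrt{-1}.$$

### 3.1. Three classical formulas

Let $\eta$ be Dedekind's eta function, and let $E_2$ and $E_4$ be the normalized Eisenstein series.

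**The Fricke–Ramanujan parametrization** ([5], [6], [7, §§2.2–2.3]). Put $Z=E_4^{1/2}$ if $N=1$, and $Z(z)=(NE_2(Nz)-E_2(z))/(N-1)$ if $N=2,3$. The standard Hauptmodul $J_N$ of the Fricke group of level $N$ satisfies
$$\kappa J_N(z)=\frac{Z(z)^D}{(\eta(z)\eta(Nz))^{2D}}.$$
For $N=1$ this is the usual $j$-invariant. In each row, $J$ is the singular value $J_N(\tau)$, and $F(1/J)^2=Z(\tau)$. Since $F(X)>0$, taking absolute values gives
$$F(X)^2=|\kappa J|^{1/D}\,|\eta(\tau)\eta(N\tau)|^2.\tag{9}$$

**Ramanujan-type series for $1/\pi$.** In each row,
$$\sum_{k\ge0}(k+r)\frac{(\frac12)_k(s)_k(1-s)_k}{k!^3}X^k=\frac1{2\pi y\sqrt{1-X}}.\tag{10}$$
These series are due to Ramanujan, the Borweins, the Chudnovskys and others; see [6]. Unified proofs are in [7, §§2–3]. Our values of $\tau$, $J$ and $r$ are entries 3–7, 11, 14–17, 20–23, 25–29 and 32 of the first table there. The only property of $r$ that we need is that it is rational.

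**The Chowla–Selberg formula** ([8]; for non-maximal orders, [9] and [10]). Choose one primitive positive definite form in each class of discriminant $-df^2$, and let $z$ run over their roots in the upper half-plane. Then
$$\text{the geometric mean of }\ \operatorname{Im}(z)\,|\eta(z)|^4\ \text{ is }\ \frac{f^{\nu-1}\operatorname{CS}(-d)}{4\pi\sqrt d}.\tag{11}$$
Here $\nu=0$ if $f=1$, and $\nu=(1-\chi(f))/(f-\chi(f))$ if $f$ is prime.

In our table, $f^\nu$ equals $3^{1/3}$, $3^{1/2}$ and $5^{1/3}$ for $(d,f)=(3,3)$, $(4,3)$ and $(3,5)$ respectively. In every other row, $f=1$ or $\chi(f)=1$, so $f^\nu=1$.

### 3.2. One identity for all rows

**Lemma 4.** *In each row of the table,*
$$r+2X\frac{F'(X)}{F(X)}=\frac{2Ndf}{\gamma\operatorname{CS}(-d)},\qquad\text{where}\quad \gamma=|\kappa J|^{1/D}f^\nu\sqrt{Nd(1-X)}.\tag{12}$$

*Proof.* In each row, $c=(df^2+\epsilon N^2)/(4N)$ is an integer greater than $N$ and prime to $N$. The points $\tau$ and $N\tau$ are roots of the primitive forms $(N,-\epsilon N,c)$ and $(1,-\epsilon N,Nc)$. Both forms have discriminant $-df^2$.

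If $N=1$, the two points coincide and represent the only class. If $N=2$ or $3$, the first form has minimum $N$ and the second has minimum $1$, so they represent the two classes. In either case (11) reads
$$\sqrt N\,y\,|\eta(\tau)\eta(N\tau)|^2=\frac{f^{\nu-1}\operatorname{CS}(-d)}{4\pi\sqrt d}.$$
Together with (9), this gives
$$2\pi y\sqrt{1-X}\,F(X)^2=\frac{\gamma\operatorname{CS}(-d)}{2Ndf}.$$

By Clausen's identity $F(X)^2={}_3F_2(\frac12,s,1-s;1,1;X)$, the left side of (10) is $rF^2+2XFF'$. Dividing (10) by $F(X)^2$ gives (12). ∎

### 3.3. Proof of Theorem 1

Substituting the factorizations of $J$ and $1-J$ into the definition of $\gamma$ gives the tabulated values. For example, in the first row $|\kappa J|=2^{15}\cdot3\cdot5^3$, and
$$\gamma=(2^{15}\cdot3\cdot5^3)^{1/6}\cdot3^{1/3}\cdot\sqrt3\cdot\frac{253}{80\sqrt{10}}=\frac{759}{20}.$$

The table shows that the twenty numbers $\gamma\operatorname{CS}(-d)$ are nonzero rational multiples of the twenty numbers $L$ of Theorem 1, read column by column. By (12), each $L$ is therefore the image of $(F'/F)(1/J)$ under an invertible rational Möbius transformation.

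In every row, $\kappa J\in\mathbb Z$ and $|J|\ge16$. The values of $M$, and the least value of $\rho$ in each block of the table, are as follows.

| $D$ | $M$ | least $\rho$ |
|---|---|---|
| 6 | $6-\pi\sqrt3/2=3.279300953\ldots$ | $3.812797\ldots$, at $J=-512$ |
| 4 | $4-\pi/2=2.429203673\ldots$ | $2.633915\ldots$, at $J=-48$ |
| 3 | $3-\pi/(2\sqrt3)=2.093100317\ldots$ | $2.094712547\ldots$, at $J=-16$ |

So $\rho>M$ in every row. By Theorem 2, each $L$ is irrational and $\mu(L)\le2\rho/(\rho-M)$.

The last column of the main table gives this quantity rounded up. The closest comparison with Theorem 1 is for $d=7$, where $\rho=5.277656469\ldots$ and the bound is $5.2819995\ldots<5.282$. All twenty entries are smaller than the corresponding bounds in Theorem 1. ∎
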